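\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Yes}{\mathsf{Yes}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\Grid}{\mathcal{G}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\Mech}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Multi-Item Revenue Maximization from Purchases and from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

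\begin{document}
\maketitle

\begin{abstract}
How much must a seller observe before he can earn a constant fraction of the optimal Bayesian revenue? We study this question for $m$ items and $n$ non-identical XOS buyers, under the standard assumptions that items are independent and single-item values are regular.
\begin{itemize}
\item In the purchase model, the seller posts prices to fresh buyers every day and sees only what they buy. Given the optimal revenue up to a $\poly(m)$ factor, we show that $\Theta(\log\log m)$ days are necessary and sufficient for a constant approximation, however large $n$ is. The seller posts one price per item and one entry fee per buyer, and learns from one bit per price per day. To our knowledge, no bound polynomial in $n$ and $m$ was known in this model.
\item In the sample model, $O(\log\log m)$ samples suffice for a truthful constant approximation, computed in polynomial time with value and demand queries. The previous bound was $\poly(n,m)$ samples, without a polynomial running time [Cai--Daskalakis (FOCS 2017)].
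\end{itemize}
For subadditive buyers, the same mechanisms are $O(\log\log m)$-approximate.

Our starting point is the cut calibration that Rubinstein and Singla (2026) introduced for welfare maximization. We show that a lopsided form of it can be learned from yes/no feedback, that it applies to entry fees as well as to item prices, and that the learning transcript then certifies an upper bound on the optimal revenue.
\end{abstract}

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}
\clearpage

\section{Introduction}

Selling several items to several buyers so as to maximize revenue is a central problem of mechanism design. The buyers' valuations are private and come from a prior distribution. The benchmark $\OPT$ is the highest expected revenue of a Bayesian incentive compatible mechanism designed for that prior. Myerson~\cite{Myerson81} found the optimal mechanism for one item. For more items no comparable description is known, and research has turned to simple mechanisms with approximation guarantees.

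The main such mechanism is the \emph{two-part tariff}. Buyers are visited one at a time. Each may pay an entry fee, and if she does, she may buy any remaining items at posted prices. Suppose that each buyer's private information is independent across items. Cai and Zhao~\cite{CZ17} proved that, for XOS buyers, either a two-part tariff or a rationed posted-price mechanism earns a constant fraction of $\OPT$. D\"utting, Kesselheim, and Lucier~\cite{DKL20} obtained an $O(\log\log m)$-approximation for subadditive buyers, where $m$ is the number of items. In both results the prices are derived from the optimal mechanism itself. A seller who does not know the prior has to learn them.

\paragraph{Learning from samples.}
Multiplicative guarantees from data need a tail condition, and the usual one is that each buyer's value for each single item is regular. Under this condition, Goldner and Karlin~\cite{GK16} showed that one sample per buyer suffices for a constant approximation when buyers are additive. For $n$ XOS buyers, the best bound we know of is $\poly(n,m)$ samples, due to Cai and Daskalakis~\cite{CD17}. Their algorithm is not known to be efficient when buyers are non-identical. Cai, Oikonomou, and Zhao~\cite{COZ22} later gave a polynomial-time algorithm for explicitly given XOS distributions, using an oracle stronger than a demand oracle. Their sample-based version covers constrained-additive buyers, takes polynomially many samples, and has an additive error. This leaves a gap between one sample and polynomially many.

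\paragraph{Learning from purchases.}
A sample is an entire valuation function, which is more than a seller who posts prices ever gets to see. He sees only who bought what. Learning from such feedback is well understood for one item~\cite{KL03,LSTW23,SW24,TWZ26}, and has been studied for one unit-demand buyer~\cite{TW25}. For many buyers with combinatorial valuations we know of no guarantee against $\OPT$ with a polynomial number of rounds. The difficulty is that the $n+m$ prices interact. Changing one fee changes which items are left, and therefore what every later buyer is willing to pay. This leads to the question that we answer:
\begin{quote}
\emph{How many days of purchase data does a seller need to earn a constant fraction of the optimal multi-item revenue?}
\end{quote}

\subsection{Our Results}

The formal model is in Section~\ref{sec:model}. In all of our upper bounds, the valuations are over independent items and have regular single-item values. On each \emph{day}, the seller has one copy of every item and meets $n$ buyers whose valuations are drawn afresh. He starts with a \emph{hint}: numbers $\Gamma>0$ and $\Lambda\ge1$ with $\Gamma\le\OPT\le\Lambda\Gamma$. Logarithms written $\log$ are to base two.

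\begin{theorem}[Main theorem]\label{thm:main}
There are an absolute constant $C$ and a deterministic pricing rule with the following guarantee for XOS buyers. The rule posts a two-part tariff every day, and observes only which items are sold and which fees are paid. For every
\[
  T\ge C\log\log(4m\Lambda),
\]
its expected average revenue over the first $T$ days is at least $\OPT/C$.
\end{theorem}

The average includes the days spent learning, and the number of days does not depend on $n$. The buyers may arrive in an adversarial order that changes from day to day. The rule makes no oracle queries and uses $O((n+m)\log(4m\Lambda))$ arithmetic operations per day.

The number of days is optimal up to a constant factor. This is so even for a seller who may put an arbitrary personalized price on every bundle.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $m\ge32$, $\Lambda\ge3$, and $T\ge1$. Consider any randomized, adaptive seller who offers each buyer one menu of priced bundles per day and observes her choice. There are an instance with $m$ additive buyers with deterministic values, and a correct hint $(\Gamma,\Lambda)$, on which his expected average revenue over $T$ days is at most
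\[
  \frac{2^{T+3}}{\log(m\Lambda)}\cdot\OPT .
\]
The same statement holds for the revenue of day $T$ alone.
\end{theorem}

Thus the answer to our question is $\Theta(\log\log(m\Lambda))$ days. The same rule also handles subadditive buyers, for whom it matches the ratio that~\cite{DKL20} obtain with a known prior (they do not need regularity).

\begin{theorem}[Subadditive buyers]\label{thm:subadditive}
For subadditive buyers and a suitable $T=\Theta(\log\log(4m\Lambda))$, the rule of Theorem~\ref{thm:main} has expected average revenue $\Omega(\OPT/T)$ over the first $T$ days.
\end{theorem}

Samples can be used to simulate days, and a constant number of them can replace the hint.

\begin{theorem}[Samples]\label{thm:samples}
Given $O(\log\log(4m))$ samples per buyer and no hint, one can compute a two-part tariff in polynomial time, using value and demand queries. Its expected revenue is $\Omega(\OPT)$ for XOS buyers and $\Omega(\OPT/\log\log(4m))$ for subadditive buyers.
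\end{theorem}

For XOS buyers, this replaces the $\poly(n,m)$ samples of~\cite{CD17} by a doubly logarithmic number and makes the algorithm efficient.

Some questions remain. Theorem~\ref{thm:lower} concerns purchase data, and does not cover samples or menus of lotteries. In particular, we do not determine whether $O(1)$ samples would suffice in Theorem~\ref{thm:samples}. We also do not obtain a constant ratio for subadditive buyers. Our constants are large, and we have not tried to optimize them.

\subsection{Further Related Work}

\noindent\textbf{Median prices for welfare.}
Feldman, Gravin, and Lucier~\cite{FGL15} showed that item prices obtain half of the optimal welfare for XOS buyers. D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla~\cite{DKLRS24} learned such prices from polynomially many samples, through a fixed point at which every item sells with probability $1/2$. Rubinstein and Singla~\cite{RS26} replaced the fixed point by \emph{cut calibration}, which independent per-item learners reach after $O(\log\log m)$ samples. That idea is the basis of this paper. Their work concerns welfare, and their learners query sampled valuations at many prices. Parallel binary searches over item prices appear earlier in~\cite{AS19,AKS21}.

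\noindent\textbf{Simple mechanisms for revenue.}
The results of~\cite{CZ17,DKL20} follow work on unit-demand buyers~\cite{CHMS10}, additive buyers~\cite{LY13,BILW14,Yao15,CDW16}, one subadditive buyer~\cite{RW15}, and buyers with matroid constraints~\cite{CM16}. Our upper bound on $\OPT$ is assembled from their tools: the core--tail decomposition~\cite{LY13,BILW14}, the separate treatment of a favorite item~\cite{CDW16}, the price-discounting argument used in~\cite{RW15,CZ17}, and the ex-ante relaxation~\cite{Alaei11,CM16}.

\noindent\textbf{Samples and pricing queries.}
Single-sample mechanisms for regular distributions go back to~\cite{DRY10}; see~\cite{AKW14} for unit-demand buyers and~\cite{MR16,GW18} for polynomial sample bounds with many items. Tang, Wang, and Zhang~\cite{TWZ26} study multiplicative guarantees from pricing queries to one buyer. As they do, we give the seller a hint about the scale.

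\noindent\textbf{Search with unreliable answers.}
Our one-dimensional learner queries a weighted quantile and then reweights multiplicatively. This is a classical technique for noisy search~\cite{Horstein63,BZ74,RMKWS80,KK07} and online prediction~\cite{LW94}. In our application there is no hidden correct price, and the answers may be arbitrary.

\section{Model and Technical Overview}

\subsection{Model}\label{sec:model}

Let $M$ be the set of $m$ items. Buyer $i\in[n]$ has a type $\tau_i=(\tau_{ij})_{j\in M}\sim D_i$, and all $nm$ coordinates are independent. Her value for a bundle $S$ is $v_i(\tau_i,S)\in[0,\infty)$. Following~\cite{RW15}, we assume that it depends only on $(\tau_{ij})_{j\in S}$, is zero for $S=\emptyset$, and is monotone and subadditive in $S$. She is \emph{XOS} if, in addition, every $v_i(\tau_i,\cdot)$ is a maximum of nonnegative additive functions. For a price vector $p$ we write $p(S)=\sum_{j\in S}p_j$.

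Let $V_{ij}=v_i(\tau_i,\{j\})$. We assume that every $V_{ij}$ is \emph{regular}. For a random variable $V\ge0$, this means that the revenue curve
\[
  R(q):=q\cdot\sup\{x\ge0:\Prb[V\ge x]\ge q\}
\]
is concave on $(0,1]$. Point masses are regular, and so are continuous distributions with nondecreasing virtual values. We use regularity through the following standard fact, proved in Appendix~\ref{app:deferred}.

\begin{observation}[Regular tails]\label{obs:regular}
If $V$ is regular, $x\ge0$, and $\Prb[V>x]\le1/4$, then $y\,\Prb[V\ge y]\le\frac43\,x\,\Prb[V>x]$ for every $y>x$.
\end{observation}

The benchmark $\OPT$ is the supremum of the expected revenue over all randomized, Bayesian incentive compatible, interim individually rational mechanisms with nonnegative payments. We assume $\OPT>0$.

\paragraph{Tariffs.}
A \emph{tariff} $(p,f)$ consists of item prices $p_j>0$ and entry fees $f_i>0$. If buyer $i$ arrives when the set $R$ is unsold, her \emph{surplus} is
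\[
  u_i(\tau_i,R,p):=\max_{S\subseteq R}\{v_i(\tau_i,S)-p(S)\}.
\]
If it exceeds $f_i$, she pays the fee and buys a maximizing bundle at the item prices. If it is below $f_i$, she leaves. Ties are broken arbitrarily. A tariff is dominant-strategy truthful and ex-post individually rational, since no buyer influences her own menu.

\paragraph{Purchase and sample access.}
On day $t$, the seller posts a tariff $(p^t,f^t)$ and fresh types $\tau_i^t\sim D_i$ are drawn. Each buyer arrives once, and cares only about that day. The order and the tie-breaking may depend on everything that has happened so far, but not on the types of buyers who are yet to arrive. Let $\Hist_{i,t}$ be the history just before buyer $i$ acts on day $t$, and let $R_{i,t}$ be the set then unsold. Conditional on $\Hist_{i,t}$, the type $\tau_i^t$ has law $D_i$. We write $\ALG$ for the total revenue of the first $T$ days divided by $T$.

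In the sample model, the seller receives independent draws of the valuation profile and may ask them value and demand queries. He then posts one tariff to a fresh profile, visiting the buyers in a fixed order.

\paragraph{The mechanism at a glance.}
Algorithm~\ref{alg:main} has three steps.
\begin{enumerate}[leftmargin=2em]
\item \emph{Set-up:} Build a grid of $N=O(\log(4m\Lambda))$ prices with ratio two. Start one learner for each item and one for each buyer.
\item \emph{Morning:} Every learner names a grid price. These prices form the day's tariff.
\item \emph{Evening:} An item's learner hears ``yes'' if the item was sold. A buyer's learner hears ``yes'' if her fee was paid. The others hear ``no.''
\end{enumerate}
The learners never communicate with each other.

\subsection{Technical Overview}

The prices of~\cite{CZ17} are expected contributions of items to a truncated version of the optimal allocation, and their fees are medians of a buyer's surplus on each possible set of unsold items. We estimate neither. Instead, we show that a transcript in which every price has been tested from both sides must already have high revenue.

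\paragraph{Cut calibration of~\cite{RS26}.}
Rubinstein and Singla seek a distribution over price vectors such that, for every item and every cut $b$ of the price grid,
\[
  \Prb[\text{price}\le b\text{ and unsold}]+\Prb[\text{price}>b\text{ and sold}]\ \ge\ \tfrac12-\text{error}.
\]
This is their definition after rearranging. There are fewer than $N$ cuts, so a regret minimizer for each item reaches this condition in $O(\log N)$ rounds, whatever the other items do. No union bound over items is needed. We keep this structure and add three ideas.

\paragraph{Idea 1: lopsided cuts from one bit.}
The learner of~\cite{RS26} sees the item's whole sale curve on a sample, and smooths its prices. We can drop both requirements by letting the level $b$ count on both sides of its own cut, which costs a factor of two in the price. We also make the condition lopsided. On every sequence of answers, unless the top price sells often, there is then an \emph{anchor} $b$ with two properties. A price at most $b$ was declined on $95\%$ of the days. Unless $b$ is the lowest level, a price at least $b/2$ was paid on a constant fraction of the days. The second property says that the seller earns a constant fraction of the sum of these anchors.

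\paragraph{Idea 2: fees are prices too.}
We run the same learner on every entry fee. If buyer $i$ has anchor $a_i$, then on most days her surplus was unlikely to exceed $a_i$. If item $j$ has anchor $Q_j$, then on most days it was available to her at a price of at most $Q_j$. Because both fractions are close to one, these two sets of days overlap, for every pair $(i,j)$. The symmetric condition would not force an overlap.

\paragraph{Idea 3: anchors bound the optimum.}
Treat $Q$ as a vector of production costs. The cost of any feasible allocation is at most $\sum_jQ_j$. The rest of a buyer's payment in the optimal mechanism is bounded by two terms: her expected surplus at prices $Q$ from items of moderate value, and the revenue from items of unusually high value. The overlap from Idea 2 bounds the first term by $O(a_i)$. Regularity bounds the second by $O(a_i)$ plus what she already pays us for items.

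This bound holds for every choice of $Q$ and $a_i$. We may therefore apply it to the anchors, although they depend on the whole transcript.

\paragraph{The subadditive and sample consequences.}
On each day, a buyer sees only some of the items at or below their anchors. Over $T$ days, these sets cover every item at least $T/2$ times. For an XOS buyer, this costs a constant factor. For a subadditive buyer, we use only that the sets cover $M$, which costs a factor of $T=O(\log N)$. With samples, we simulate the $T$ days and post the tariff of a random one.

\section{Anchored Tariffs}\label{sec:anchored}

This section defines anchors and shows that they imply high revenue, no matter how the tariffs were chosen. Section~\ref{sec:learning} shows how to obtain them.

\subsection{Price Grid and Anchors}

Fix $L>0$ and $N\ge2$, and let all prices and fees lie in
\[
  \Grid:=\{L,2L,4L,\ldots,2^{N-1}L\}.
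\]
Throughout the paper,
\[
  \delta:=\frac1{4000},\qquad T_0:=\lceil20000\ln(4N)\rceil,\qquad T\ge T_0 .
\]
A \emph{coordinate} is an item or a buyer. On each day it has a price (for a buyer, her fee) and an answer, which is ``yes'' if that price was paid. For a fixed coordinate and $b\in\Grid$, define
\[
  \No(b):=\#\{t\le T:\text{price}\le b,\ \text{answer no}\},\qquad
  \Yes(b):=\#\{t\le T:\text{price}\ge b,\ \text{answer yes}\}.
\]

\begin{definition}[Anchor]\label{def:anchor}
A level $b\in\Grid$ is an \emph{anchor} of a coordinate if $\No(b)\ge\frac{19}{20}T$, and either $b=L$ or $\Yes(b/2)>\delta T$.
\end{definition}

If a coordinate has several anchors, we use the smallest. A coordinate with anchor $b>L$ has collected at least $\delta Tb/2$ in total.

\subsection{Revenue of Anchored Tariffs}

\begin{theorem}[Anchored revenue]\label{thm:anchored}
Let the tariff of each day be chosen on $\Grid$ as a function of earlier days. Suppose that, with probability at least $3/4$, all $n+m$ coordinates have anchors. Then
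\[
  \E[\ALG]\ \ge\ \frac{\OPT/2-4mL}{88000\,\beta},
\]
where $\beta=1$ for XOS buyers and $\beta=T$ for subadditive buyers.
\end{theorem}

Fix any mechanism $\Mech$ allowed in the definition of $\OPT$. Under truthful play in $\Mech$, let $X_i$ be buyer $i$'s bundle, let $\Rev_i$ be her expected payment, and let $x_{ij}=\Prb[j\in X_i]$. The numbers $\Rev_i$ and $x_{ij}$ are deterministic, and $\sum_ix_{ij}\le1$.

The proof uses three lemmas about a single buyer $i$, whose index we drop from $v$, $u$, $V_j$, and $\tau$. Given $Q\in\Grid^M$ and $a\in\Grid$, define
\begin{gather*}
  \theta_j:=Q_j+a,\qquad q_j:=\Prb[V_j>\theta_j],\qquad \rho_j:=\sup_{y>\theta_j}y\,\Prb[V_j\ge y],\\
  K(\tau):=\{j:V_j\le\theta_j\},\qquad
  g(\tau,G):=\max_{A\subseteq G\cap K(\tau)}\{v(\tau,A)-Q(A)\}.
\end{gather*}
The set $K(\tau)$ is the buyer's core, and $g(\tau,G)$ is her surplus at prices $Q$ from the core items in $G$. Probabilities and expectations in these definitions, and in the next two lemmas, treat $Q$ and $a$ as constants and $\tau\sim D_i$ as a fresh draw.

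\begin{lemma}[Benchmark]\label{lem:benchmark}
For all $Q$ and $a$,
\[
  \Rev_i\ \le\ 2\Big(1+\sum_jq_j\Big)\sum_j\rho_j+2\,\E\big[v(\tau,X_i\cap K(\tau))\big].
\]
\end{lemma}

We call day $t$ \emph{quiet} for buyer $i$ and level $a$ if
\[
  f_i^t\le a\qquad\text{and}\qquad\Prb_{\tau\sim D_i}\big[u(\tau,R_{i,t},p^t)>a\big]\le\tfrac14 .
\]
Let $G_t:=\{j\in R_{i,t}:p_j^t\le Q_j\}$. Let $P_{i,t}$ be the expectation, conditional on $\Hist_{i,t}$, of what buyer $i$ pays for items on day $t$, not counting her fee.

\begin{lemma}[One quiet day]\label{lem:quiet}
For all $Q$ and $a$, on every quiet day $t$:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $\sum_{j\in G_t}q_j\le\frac13$.
\item $\sum_{j\in G_t}\rho_j\le\frac{16}9P_{i,t}+\frac49a$. If $a=L$, then also $\sum_{j\in G_t}\rho_j\le\frac{32}9P_{i,t}$.
\item $\E_\tau[g(\tau,G_t)]\le2a$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Quiet days cover the items]\label{lem:cover}
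For every buyer $i$, there is an event $E_i$ of probability at least $3/4$ on which the following holds. If buyer $i$ has anchor $a$ and the items have anchors $Q$, then every item belongs to $G_t$ on at least $T/2$ quiet days $t$.
\end{lemma}

These lemmas are proved in Section~\ref{sec:lemma-proofs}. We also need some elementary properties of $g$.

\begin{observation}[Core surplus]\label{obs:core}
The function $g(\tau,G)$ depends only on $(\tau_j)_{j\in G}$. It is nonnegative, monotone, and subadditive in $G$, and $g(\tau,\{j\})\le a$. If the buyer is XOS and every item lies in at least $c$ of the sets $G^1,\ldots,G^k$, then $\sum_\ell g(\tau,G^\ell)\ge c\,g(\tau,M)$.
\end{observation}

\begin{proof}
For subadditivity, split a maximizer $A$ for $G\cup G'$ into $A\cap G$ and $A\setminus G$. The other claims in the first two sentences follow from the definitions.

For the last claim, let $A$ attain $g(\tau,M)$. Choose an additive function $w\le v(\tau,\cdot)$ with $w(A)=v(\tau,A)$. The bundle $\{j\in A\cap G^\ell:w_j\ge Q_j\}$ shows that $g(\tau,G^\ell)\ge\sum_{j\in A\cap G^\ell}(w_j-Q_j)_+$. Summing over $\ell$ gives at least $c\sum_{j\in A}(w_j-Q_j)=c\,g(\tau,M)$.
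\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Let $E$ be the event that all coordinates have anchors. On $E$, let $Q_j$ be the anchor of item $j$ and $a_i$ that of buyer $i$. Write $\bar P_i:=\frac1T\sum_tP_{i,t}$. We claim that on $E\cap E_i$,
\begin{equation}\label{eq:buyer}
  \Rev_i\ \le\ 24\bar P_i+4\sum_jx_{ij}Q_j+11\beta\,a_i\1\{a_i>L\}.
\end{equation}
Fix a transcript in $E\cap E_i$. Then $Q$, $a=a_i$, and the sets $G_t$ are constants. Lemmas~\ref{lem:benchmark} and~\ref{lem:quiet} hold for all values of $Q$ and $a$, so they hold for these.

\paragraph{The tail.}
Sum Lemma~\ref{lem:quiet}(a) and (b) over the quiet days. There are at most $T$ such days, and by Lemma~\ref{lem:cover} every item is counted at least $T/2$ times. Hence
\[
  \sum_jq_j\le\frac23,\qquad
  \sum_j\rho_j\le\frac{32}9\bar P_i+\frac89a,\qquad\text{and}\qquad
  \sum_j\rho_j\le\frac{64}9\bar P_i\ \text{ if }a=L .
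\]
The first term in Lemma~\ref{lem:benchmark} is at most $\frac{10}3\sum_j\rho_j$. It is therefore at most $12\bar P_i+3a$ in general, and at most $24\bar P_i$ if $a=L$.

\paragraph{The core.}
Suppose first that $a=L$. Every core item has $V_j\le Q_j+L\le2Q_j$, so $v(\tau,X_i\cap K(\tau))\le2Q(X_i)$ by subadditivity. The second term in Lemma~\ref{lem:benchmark} is then at most $4\sum_jx_{ij}Q_j$, which proves~\eqref{eq:buyer}.

Now suppose that $a>L$. By the definition of $g$,
\[
  v(\tau,X_i\cap K(\tau))\le Q(X_i)+g(\tau,M).
\]
For an XOS buyer, Observation~\ref{obs:core} and Lemma~\ref{lem:quiet}(c) give
\[
  \E[g(\tau,M)]\le\frac2T\sum_{t\text{ quiet}}\E[g(\tau,G_t)]\le4a .
\]
For a subadditive buyer, the sets $G_t$ of the quiet days cover $M$, so
\[
  \E[g(\tau,M)]\le\sum_{t\text{ quiet}}\E[g(\tau,G_t)]\le2Ta .
\]
In both cases the second term in Lemma~\ref{lem:benchmark} is at most $2\sum_jx_{ij}Q_j+8\beta a$. This proves~\eqref{eq:buyer}.

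\paragraph{From anchors to revenue.}
Let $I$ and $F$ be the realized average daily revenues from items and from fees, so that $\ALG=I+F$. On $E$, Definition~\ref{def:anchor} gives
\[
  \sum_jQ_j\le mL+\frac2\delta I,\qquad\sum_ia_i\1\{a_i>L\}\le\frac2\delta F .
\]
Sum~\eqref{eq:buyer} over the buyers for which $E\cap E_i$ holds, and use $\sum_ix_{ij}\le1$. On every transcript we obtain
\[
  \sum_i\Rev_i\,\1\{E\cap E_i\}\ \le\ 24\sum_i\bar P_i+4mL+\frac8\delta I+\frac{22\beta}\delta F .
\]
Take expectations. Each $\Rev_i$ is a constant and $\Prb[E\cap E_i]\ge1/2$, so no union bound over buyers is needed. Also $\E[\sum_i\bar P_i]=\E[I]$. Since $24+8/\delta\le22\beta/\delta=88000\beta$,
\[
  \frac12\sum_i\Rev_i\ \le\ 4mL+88000\,\beta\,\E[\ALG].
\]
Taking the supremum over $\Mech$ completes the proof.
\end{proof}

\subsection{Proofs of the Three Lemmas}\label{sec:lemma-proofs}

\begin{proof}[Proof of Lemma~\ref{lem:benchmark}]
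The argument is a form of the discounting trick used in~\cite{RW15,CZ17}, applied to the buyer's favorite tail item.

Let $W_j:=V_j\1\{V_j>\theta_j\}$. These variables are independent, and
\begin{equation}\label{eq:rho}
  y\,\Prb[W_j\ge y]\le\rho_j\qquad\text{for all }y\ge0 .
\end{equation}
For $y>\theta_j$ this is the definition of $\rho_j$. For $y\le\theta_j$ the left side is at most $\theta_jq_j$, which is the limit of $y'\,\Prb[V_j\ge y']$ as $y'\downarrow\theta_j$.

When the buyer has type $\tau$, let $\pi(\tau)$ be her interim payment in $\Mech$, let $x_j(\tau)$ be her interim probability of receiving $j$, and let $U(\tau)$ be her interim utility. For $w\ge0$, define
\[
  \varphi_j(w):=\max\Big\{0,\ \sup_{\tau'}\big(w\,x_j(\tau')-\pi(\tau')\big)\Big\}.
\]
This function is convex, nondecreasing, and $1$-Lipschitz, and $\varphi_j(0)=0$ because payments are nonnegative. Hence $\varphi_j(w)=\int(w-s)_+\,d\nu_j(s)$ for a measure $\nu_j$ on $[0,\infty)$ of total mass at most one. For all $w,s\ge0$,
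\[
  0\le(2w-s)_+-2(w-s)_+\le s\,\1\{w\ge s/2\}.
\]
Therefore $\psi_j(w):=\varphi_j(2w)-2\varphi_j(w)$ is nonnegative, and $\E[\psi_j(W_j)]\le2\rho_j$ by~\eqref{eq:rho}.

Let $k=k(\tau)$ be an item maximizing $W_k$, with ties broken by index, and put
\[
  d(\tau):=\E[v(\tau,X_i)\mid\tau]-W_k\,x_k(\tau).
\]
Every bundle containing $k$ is worth at least $W_k$ to type $\tau$. Incentive compatibility and individual rationality thus give $U(\tau)\ge\varphi_k(W_k)$. Since $W_kx_k(\tau)=U(\tau)+\pi(\tau)-d(\tau)$,
\[
  \varphi_k(2W_k)\ \ge\ 2W_kx_k(\tau)-\pi(\tau)\ =\ 2U(\tau)+\pi(\tau)-2d(\tau)\ \ge\ 2\varphi_k(W_k)+\pi(\tau)-2d(\tau).
\]
Thus $\pi(\tau)\le\sum_j\psi_j(W_j)+2d(\tau)$, and
\begin{equation}\label{eq:discount}
  \Rev_i\le2\sum_j\rho_j+2\,\E[d(\tau)].
\end{equation}

By subadditivity, $v(\tau,S)\le v(\tau,S\cap K(\tau))+\sum_{j\in S}W_j$ for every $S$. Hence
\[
  \E[d(\tau)]\le\E[v(\tau,X_i\cap K(\tau))]+\sum_j\E[W_j\1\{j\ne k\}].
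\]
If $j\ne k$, then $W_h\ge W_j$ for some $h\ne j$. Condition on $W_j=w>0$. By independence and~\eqref{eq:rho},
\[
  w\,\Prb[\exists h\ne j:W_h\ge w]\le\sum_h\rho_h .
\]
So $\E[W_j\1\{j\ne k\}]\le q_j\sum_h\rho_h$. Substituting into~\eqref{eq:discount} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Write $R=R_{i,t}$, $p=p^t$, and $P=P_{i,t}$. For $j\in R$, let $s_j:=\Prb[V_j>p_j+a]$.

(a) If $V_j>p_j+a$ for some $j\in R$, the surplus exceeds $a$. Since the day is quiet, $\prod_{j\in R}(1-s_j)\ge3/4$. Therefore
\begin{equation}\label{eq:s}
  s_j\le\frac14\ \text{ for all }j\in R,\qquad\sum_{j\in R}s_j\le\ln\frac43\le\frac13 .
\end{equation}
For $j\in G_t$ we have $\theta_j\ge p_j+a$, and so $q_j\le s_j$.

(b) Fix $j\in R$, and consider the events $V_j>p_j+a$ and $u(\tau,R\setminus\{j\},p)\le a$. They depend on disjoint coordinates of $\tau$, so they are independent. The second has probability at least $3/4$. If both occur, the surplus exceeds $a\ge f_i^t$, so the buyer enters, and every maximizing bundle contains $j$. Thus
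\[
  P\ge\frac34\sum_{j\in R}p_js_j .
\]
For $j\in G_t$, Observation~\ref{obs:regular} with $x=p_j+a\le\theta_j$ gives $\rho_j\le\frac43(p_j+a)s_j$. Summing and using~\eqref{eq:s} gives the first bound. If $a=L$, then $p_j+a\le2p_j$, which gives the second.

(c) We use a stopping argument in the style of Hoffmann-J{\o}rgensen~\cite{HJ74}. Number the items of $G_t$ as $1,\ldots,r$, and let $\mu:=\E[g(\tau,G_t)]$. Observation~\ref{obs:core} gives $\mu\le ra<\infty$. Since $g(\tau,G_t)\le u(\tau,R,p)$, we have $s:=\Prb[g(\tau,G_t)>a]\le1/4$.

Let $A_\ell$ be the event that $\ell$ is the first index with $g(\tau,\{1,\ldots,\ell\})>a$. These events are disjoint and have total probability $s$. On $A_\ell$, Observation~\ref{obs:core} gives
\[
  g(\tau,G_t)\le a+a+g(\tau,\{\ell+1,\ldots,r\}).
\]
The last term is independent of $A_\ell$ and has mean at most $\mu$. Hence $\mu\le(1-s)a+s(2a+\mu)$, which gives $\mu\le\frac{1+s}{1-s}\,a\le\frac53a$.
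\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For $b\in\Grid$, let
\[
  Y_t(b):=\1\{u(\tau_i^t,R_{i,t},p^t)>b\},\qquad
  \sigma_t(b):=\Prb_{\tau\sim D_i}[u(\tau,R_{i,t},p^t)>b]=\E[Y_t(b)\mid\Hist_{i,t}].
\]
We have $\E[2^{-Y_t(b)}\mid\Hist_{i,t}]=1-\sigma_t(b)/2\le e^{-\sigma_t(b)/2}$. Iterating over $t$ shows that
\[
  \E\Big[\exp\Big(\sum_t\big(\sigma_t(b)/2-Y_t(b)\ln2\big)\Big)\Big]\le1 .
\]
By Markov's inequality and a union bound over the $N$ levels, with probability at least $3/4$,
\begin{equation}\label{eq:martingale}
  \sum_t\sigma_t(b)\le2\ln2\sum_tY_t(b)+2\ln(4N)\qquad\text{for all }b\in\Grid .
\end{equation}
Let $E_i$ be this event.

Suppose that $E_i$ holds and that the anchors $a$ and $Q$ exist. On all but $T/20$ days, buyer $i$ declined a fee of at most $a$. On such a day $f_i^t\le a$ and $Y_t(a)=0$. So $\sum_tY_t(a)\le T/20$, and by~\eqref{eq:martingale} the number of days with $\sigma_t(a)>1/4$ is at most
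\[
  4\sum_t\sigma_t(a)\le\frac{8\ln2}{20}\,T+8\ln(4N)\le0.3\,T .
\]
Thus at most $0.05T+0.3T$ days are not quiet.

On all but $T/20$ days, item $j$ had a price of at most $Q_j$ and was never sold. On such a day it was available to buyer $i$, so $j\in G_t$. At least $0.6T$ days are therefore quiet and have $j\in G_t$.
\end{proof}

\section{Learning Anchors}\label{sec:learning}

We now consider one coordinate in isolation. Its answers depend on all the other prices, so we assume nothing about them.

\begin{theorem}[Learning an anchor]\label{thm:learner}
There is a deterministic learner, which does not depend on $T$, with the following guarantee. For every sequence of answers, every $T\ge T_0$, and every $b\in\Grid$,
\begin{equation}\label{eq:cut}
  \No(b)+91\cdot\Yes(b)\ \ge\ \frac{39}{40}\,T .
\end{equation}
Consequently, the coordinate has an anchor whenever $\Yes(2^{N-1}L)\le\delta T$.
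\end{theorem}

Inequality~\eqref{eq:cut} is our version of cut calibration. As in~\cite{RS26}, we run multiplicative weights over the cuts. Where they play a stationary distribution of a Markov chain, we play a single weighted quantile.

\subsection{The quantile learner}

The learner keeps a weight $w(b)$ for each $b\in\Grid$, initially $1$. Let $W=\sum_bw(b)$. Each day it names the smallest $r\in\Grid$ with
\[
  \sum_{b\le r}w(b)\ge\frac W{64}.
\]
It then updates the weights as follows.
\begin{itemize}
\item After ``yes,'' it halves $w(b)$ for $b\le r$ and multiplies $w(b)$ by $\frac{129}{128}$ for $b>r$.
\item After ``no,'' it multiplies $w(b)$ by $\frac{129}{128}$ for $b<r$ and leaves the other weights unchanged.
\end{itemize}
A level thus gains weight exactly on the days that count toward neither $\No(b)$ nor $\Yes(b)$.

\subsection{Proof of the learning theorem}

\begin{proof}[Proof of Theorem~\ref{thm:learner}]
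After ``yes,'' the levels $b\le r$ lose at least $W/128$ in total and the others gain at most $W/128$, so $W$ does not increase. After ``no,'' only the levels $b<r$ gain. By the choice of $r$ their weight is below $W/64$, so $W$ grows by a factor of at most $1+1/8192$. After $T$ days, therefore, $W\le Ne^{T/8192}$.

Fix $b$, and let $c:=T-\No(b)-\Yes(b)$. The final weight of $b$ is $2^{-\Yes(b)}(129/128)^c$, and it is at most $W$. Taking logarithms and using $\ln(129/128)\ge1/129$ gives
\[
  c\le129\Big(\Yes(b)\ln2+\ln N+\frac T{8192}\Big)\le90\cdot\Yes(b)+\frac T{40},
\]
where the last step uses $\ln N\le T/20000$. This is~\eqref{eq:cut}.

Now suppose that $\Yes(2^{N-1}L)\le\delta T$, and let $b$ be the smallest level with $\Yes(b)\le\delta T$. By~\eqref{eq:cut},
\[
  \No(b)\ge\Big(\frac{39}{40}-\frac{91}{4000}\Big)T\ge\frac{19}{20}\,T .
\]
By minimality, either $b=L$ or $\Yes(b/2)>\delta T$. So $b$ is an anchor.
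\end{proof}

\section{Completing the Main Theorem}\label{sec:main}

It remains to choose the ends of the grid. Let $Z:=\max_iv_i(\tau_i,M)$. Offering the grand bundle at price $x$ to each buyer in turn shows that
\begin{equation}\label{eq:grand}
  x\,\Prb[Z\ge x]\le\OPT\qquad\text{for all }x\ge0 .
\end{equation}
Call a pair $0<L\le B$ a \emph{valid window} if
\[
  L\le\frac{\OPT}{16m}\qquad\text{and}\qquad\Prb[Z>B]\le\frac\delta4 .
\]

\begin{algorithm}[t]
\caption{Learning a tariff from purchases, given a window $(L,B)$}\label{alg:main}
\begin{enumerate}[leftmargin=2em]
\item Let $N=\lfloor\log(B/L)\rfloor+2$, so that the top of the grid $\Grid$ exceeds $B$. Start one quantile learner on $\Grid$ for each item and each buyer.
\item On each day $t=1,2,\ldots$:
\begin{enumerate}[label=(\alph*)]
\item Let $p_j^t$ be the price named by the learner of item $j$, and let $f_i^t$ be the price named by the learner of buyer $i$.
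\item Post the tariff $(p^t,f^t)$ for the whole day.
\item Tell each item's learner whether the item was sold, and each buyer's learner whether the fee was paid.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}[Revenue in a valid window]\label{lem:window}
If $(L,B)$ is valid and $T\ge T_0$, then Algorithm~\ref{alg:main} satisfies $\E[\ALG]\ge\OPT/(352000\,\beta)$, with $\beta$ as in Theorem~\ref{thm:anchored}.
\end{lemma}

\begin{proof}
A buyer never pays more than her value for $M$. So a price or fee at the top level can be paid only on a day when $Z>B$. The expected number of such days is at most $\delta T/4$. By Markov's inequality, with probability at least $3/4$ there are at most $\delta T$ of them.

On this single event, every coordinate has $\Yes(2^{N-1}L)\le\delta T$, and hence has an anchor by Theorem~\ref{thm:learner}. Now apply Theorem~\ref{thm:anchored} with $4mL\le\OPT/4$.
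\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:subadditive}}

Given the hint $\Gamma\le\OPT\le\Lambda\Gamma$, set
\[
  L=\frac\Gamma{16m},\qquad B=\frac{4\Lambda\Gamma}\delta .
\]
This window is valid by~\eqref{eq:grand}. It has $N=\Theta(\log(4m\Lambda))$ levels, so $T_0=\Theta(\log\log(4m\Lambda))$.

For XOS buyers, Lemma~\ref{lem:window} gives $\E[\ALG]\ge\OPT/352000$ for every $T\ge T_0$. Each of the $n+m$ learners performs $O(N)$ arithmetic operations per day. This proves Theorem~\ref{thm:main}.

For subadditive buyers, Lemma~\ref{lem:window} with $T=T_0$ gives $\E[\ALG]=\Omega(\OPT/T_0)$. This proves Theorem~\ref{thm:subadditive}. Restarting every $T_0$ days maintains this ratio over longer horizons. \qed

\section{Sample Complexity and a Matching Lower Bound}

\subsection{Samples}

We prove Theorem~\ref{thm:samples}. The hint is replaced by the following lemma, proved in Appendix~\ref{app:deferred}.

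\begin{lemma}[A window from samples]\label{lem:sample-window}
Let $k=10/\delta$. Let $B$ be the largest value of $Z$ on $k$ independent sampled profiles, and let $L=B/(160km)$. Then $(L,B)$ is a valid window with probability at least $4/5$.
\end{lemma}

Compute this window. Since $B/L=O(m)$, we have $T_0=O(\log\log(4m))$. Draw $T_0$ further profiles and run Algorithm~\ref{alg:main} for $T_0$ days, using one profile per day and the fixed buyer order. To simulate a buyer, ask one demand query, in which sold items have prohibitive prices, and one value query for the returned bundle. Finally, choose $t\in[T_0]$ uniformly and offer the tariff $(p^t,f^t)$ to the real buyers, with the same order and tie-breaking rule.

The tariff of day $t$ depends only on the window and on the profiles of earlier days. Its expected revenue on the real profile therefore equals its expected revenue on the simulated day $t$. By Lemmas~\ref{lem:window} and~\ref{lem:sample-window}, the expected revenue is at least
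\[
  \frac45\cdot\frac{\OPT}{352000\,\beta},
\]
where $\beta=1$ for XOS buyers and $\beta=T_0$ for subadditive buyers.

The mechanism uses $k+T_0$ samples per buyer, $O(nT_0)$ queries, and polynomial time. It is truthful for every outcome of the samples and of $t$, because the tariff is fixed before any real buyer acts. \qed

\subsection{Lower bound}

We prove Theorem~\ref{thm:lower}. The construction combines the equal-revenue distribution with the usual counting bound for binary search.

\paragraph{The instances.}
There are $n=m$ buyers. Buyer $j$ has value $z_j$ for item $j$ and zero for all other items, on every day. Thus $\OPT=\sum_jz_j$. We choose the instance at random, once and for all. For an integer $J$ specified below, draw the $z_j$ independently from $\{1,2,\ldots,2^{J-1}\}$ with $\Prb[z_j\ge2^\ell]=2^{-\ell}$. Then
\[
  c\,\Prb[z_j\ge c]\le1\ \text{ for all }c\ge0,\qquad
  \mu:=\E[\OPT]=\frac{m(J+1)}2,\qquad
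  \E[z_j^2]\le2^J .
\]

If $\Lambda\ge m$, take $J=\lfloor\log\Lambda\rfloor+1$ and $\Gamma=m$. The hint $(\Gamma,\Lambda)$ is then always correct.

If $\Lambda<m$, take $J=\lfloor\log m\rfloor\ge5$ and $\Gamma=\mu/2$. The variance of $\OPT$ is at most $m^2$. By Chebyshev's inequality, $\OPT\in[\mu/2,3\mu/2]$ with probability at least $1-16/(J+1)^2\ge1/2$, and then the hint is correct because $\Lambda\ge3$.

In both cases,
\begin{equation}\label{eq:lb}
  \E[\OPT\cdot\1\{\text{the hint is correct}\}]\ge\frac{m(J+1)}8\ge\frac{m\log(m\Lambda)}{16}.
\end{equation}

\paragraph{One bit per buyer per day.}
The buyers arrive in a fixed order. A menu lists bundles of unsold items with nonnegative prices, and the buyer may also leave. Let $c$ be the lowest price of a listed bundle containing item $j$. Buyer $j$ takes the first such cheapest bundle if $z_j\ge c$, and otherwise leaves. She also leaves if there is no such bundle. This behavior maximizes her utility, and her choice is determined by the menu and one bit.

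Fix the seller's random coins and the values $z_h$ for $h\ne j$. Everything that happens before buyer $j$ chooses on day $t$ is then determined by her $t-1$ earlier bits. As $z_j$ varies, her price $c$ on day $t$ therefore takes at most $2^{t-1}$ values. Her expected payment on that day is at most the sum of $c\,\Prb[z_j\ge c]$ over these values, which is at most $2^{t-1}$.

The expected revenue of each day $t\le T$, and hence of the average day, is thus at most $2^{T-1}m$. Comparing with~\eqref{eq:lb}, on some instance with a correct hint the expected revenue is at most a $2^{T+3}/\log(m\Lambda)$ fraction of $\OPT$. This applies both to the average and to day $T$ alone. \qed

\appendix

\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Observation~\ref{obs:regular}]
Let $q=\Prb[V>x]$ and $q'=\Prb[V\ge y]\le q$. We may assume $q'>0$, and then $R(q')\ge yq'$. Fix $s\in(q,1)$. No price above $x$ is accepted with probability $s$, so $R(s)\le sx$. Concavity and $R(1)\ge0$ give
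\[
  R(s)\ge\frac{1-s}{1-q'}\,R(q')\ge(1-s)\,R(q').
\]
Hence $yq'\le sx/(1-s)$. Letting $s\downarrow q\le1/4$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample-window}]
Since $\OPT>0$, some $V_{ij}$ is positive with positive probability. By Observation~\ref{obs:regular}'s concavity argument, its revenue curve is then positive at all quantiles close to $1$, so it is positive almost surely. Thus $B>0$ almost surely.

Choose $z$ with $\Prb[Z>z]\le\delta/4\le\Prb[Z\ge z]$. Then
\[
  \Prb[B<z]\le(1-\delta/4)^k\le e^{-5/2}<\frac1{10}.
\]
By~\eqref{eq:grand} and a union bound, $\Prb[B>10k\cdot\OPT]\le1/10$. Outside these two events, a fresh $Z$ exceeds $B$ with probability at most $\delta/4$, and $L\le\OPT/(16m)$.
\end{proof}

{\small
\begin{thebibliography}{DKLRS24}

\bibitem[AKS21]{AKS21} S.~Assadi, T.~Kesselheim, and S.~Singla. Improved truthful mechanisms for subadditive combinatorial auctions: Breaking the logarithmic barrier. In \emph{SODA}, 2021.

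\bibitem[AKW14]{AKW14} P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.

\bibitem[Ala11]{Alaei11} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. In \emph{FOCS}, 2011.

\bibitem[AS19]{AS19} S.~Assadi and S.~Singla. Improved truthful mechanisms for combinatorial auctions with submodular bidders. In \emph{FOCS}, 2019.

\bibitem[BILW14]{BILW14} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014.

\bibitem[BZ74]{BZ74} M.~V. Burnashev and K.~Sh. Zigangirov. An interval estimation problem for controlled observations. \emph{Problemy Peredachi Informatsii}, 10(3), 1974.

\bibitem[CD17]{CD17} Y.~Cai and C.~Daskalakis. Learning multi-item auctions with (or without) samples. In \emph{FOCS}, 2017. arXiv:1709.00228.

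\bibitem[CDW16]{CDW16} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

\bibitem[CHMS10]{CHMS10} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.

\bibitem[CM16]{CM16} S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.

\bibitem[COZ22]{COZ22} Y.~Cai, A.~Oikonomou, and M.~Zhao. Computing simple mechanisms: Lift-and-round over marginal reduced forms. In \emph{STOC}, 2022. arXiv:2111.03962.

\bibitem[CZ17]{CZ17} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017. arXiv:1611.06910.

\bibitem[DKL20]{DKL20} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

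\bibitem[DKLRS24]{DKLRS24} P.~D\"utting, T.~Kesselheim, B.~Lucier, R.~Reiffenh\"auser, and S.~Singla. Online combinatorial allocations and auctions with few samples. In \emph{FOCS}, 2024. arXiv:2409.11091.

\bibitem[DRY10]{DRY10} P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. In \emph{EC}, 2010.

\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[GK16]{GK16} K.~Goldner and A.~R. Karlin. A prior-independent revenue-maximizing auction for multiple additive bidders. In \emph{WINE}, 2016.

\bibitem[GW18]{GW18} Y.~A. Gonczarowski and S.~M. Weinberg. The sample complexity of up-to-$\varepsilon$ multi-dimensional revenue maximization. In \emph{FOCS}, 2018.

\bibitem[HJ74]{HJ74} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 52, 1974.

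\bibitem[Hor63]{Horstein63} M.~Horstein. Sequential transmission using noiseless feedback. \emph{IEEE Transactions on Information Theory}, 9(3), 1963.

\bibitem[KK07]{KK07} R.~M. Karp and R.~Kleinberg. Noisy binary search and its applications. In \emph{SODA}, 2007.

\bibitem[KL03]{KL03} R.~Kleinberg and T.~Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.

\bibitem[LSTW23]{LSTW23} R.~Paes Leme, B.~Sivan, Y.~Teng, and P.~Worah. Pricing query complexity of revenue maximization. In \emph{SODA}, 2023.

\bibitem[LW94]{LW94} N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108(2), 1994.

\bibitem[LY13]{LY13} X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{PNAS}, 110(28), 2013.

\bibitem[MR16]{MR16} J.~Morgenstern and T.~Roughgarden. Learning simple auctions. In \emph{COLT}, 2016.

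\bibitem[Mye81]{Myerson81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[RMK$^+$80]{RMKWS80} R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer. Coping with errors in binary search procedures. \emph{Journal of Computer and System Sciences}, 20(3), 1980.

\bibitem[RS26]{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.

\bibitem[RW15]{RW15} A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.

\bibitem[SW24]{SW24} S.~Singla and Y.~Wang. Bandit sequential posted pricing via half-concavity. In \emph{EC}, 2024.

\bibitem[TW25]{TW25} Y.~Teng and Y.~Wang. Learning optimal posted prices for a unit-demand buyer. In \emph{EC}, 2025.

\bibitem[TWZ26]{TWZ26} W.~Tang, Y.~Wang, and M.~Zhang. Pricing query complexity of multiplicative revenue approximation. arXiv:2602.10483, 2026.

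\bibitem[Yao15]{Yao15} A.~C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015.

\end{thebibliography}
}
\end{document}
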